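\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stable and pollution-free Fourier continuation solvers\\ of arbitrary order for hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fourier continuation makes the fast Fourier transform available for non-periodic problems on equispaced grids. The resulting explicit solvers show almost no numerical dispersion, but their stability has been supported by computations only. We prove that the classical scheme is exponentially unstable at every sufficiently high order, already for the advection equation. We then show that changing a fixed number of rows of the differentiation matrix removes this obstruction at every order. The modified scheme retains the FFT complexity and is energy stable for symmetric hyperbolic systems with variable coefficients and general dissipative boundary conditions on a cube of any dimension. Its step size restriction can be made arbitrarily close to the one obtained for the periodic Fourier method. With boundary polynomials of degree $p$ it converges with order $p+1$, and for waves of wavenumber $k$ the error is $\mathcal O((kh)^{p+1})$ uniformly in $k$.
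\end{abstract}

\section{Introduction}

Fourier collocation is an attractive space discretization for periodic wave problems. It has no dispersion error, its cost per grid point is logarithmic, and it admits time steps proportional to the mesh width $h$. The FC(Gram) method of Bruno and Lyon \cite{BL} aims to keep these properties in the presence of boundaries. One fits a polynomial to a few grid values at each end of an interval, blends the two polynomials into a periodic continuation, and differentiates by the FFT. Explicit solvers of this kind have been developed for compressible flow \cite{AB}, elastodynamics \cite{AmB}, and incompressible flow \cite{FBMD}.

The approximation properties of such continuations are by now understood; error bounds for variants with explicit blending functions are given in \cite{NA1,NA2}. Stability is a different matter. For the implicit alternating direction solvers of \cite{LB} it was reduced to a singular value bound that is checked numerically. Explicit solvers are run with polynomials of low degree and usually with a filter (see \cite{AB} and, recently, \cite{MA}). Van der Sande, Appel\"o, and Albin \cite{SAA} point out that these solvers come without a stability guarantee. They obtain one by using the continued functions as a discontinuous Galerkin basis. This, however, leads to dense mass and stiffness matrices, so that the FFT complexity is lost, and convergence and dispersion are studied by experiment. To our knowledge it has remained open whether an explicit Fourier continuation solver can be fast, provably stable, and of arbitrary order, and whether the observed absence of pollution can be proved.

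In this paper we answer these questions for the system
\begin{equation}\label{eq:pde}
\begin{aligned}
A_0\partial_tu+\frac12\sum_{i=1}^n\bigl(A_i\partial_iu+\partial_i(A_iu)\bigr)+Bu&=f&&\text{in }\Omega=(0,1)^n,\\
\Pi u&=g&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with a given initial value. The matrices $A_0,\dots,A_n$ are symmetric, $A_0$ is positive definite, and $\Pi$ is an orthogonal projector. All of them may depend on $x$. Every linear symmetric hyperbolic system with smooth, time independent coefficients on a smooth image of the cube can be written in this form. The boundary may be characteristic, and the boundary condition may conserve energy.

Our stability proof uses summation by parts \cite{KS} and weakly imposed boundary conditions \cite{CGA}, with boundary values obtained by extrapolation \cite{DBZ}. Operators with this property are known for finite differences \cite{KS,AK} and for general function spaces \cite{GNO}. The difficulty here is that the Fourier derivative is nonlocal. An error committed at the boundary produces a residual that decays only like $(-1)^j/j$ and is felt on the whole grid.

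In section~\ref{sec:method} we describe the classical and the modified scheme. Section~\ref{sec:analysis} shows that the former is unstable at high order (Theorem~\ref{thm:unstable}) and that the latter is stable and convergent at every order (Theorems~\ref{thm:sbp}, \ref{thm:stable}, and~\ref{thm:conv}). Section~\ref{sec:examples} applies the error bound to high frequency waves.

\section{Description of the numerical method}\label{sec:method}

We first work on the grid $0,\dots,N$ with unit spacing. Derivatives on $[0,1]$ are obtained after division by $h=1/N$. Fix a degree $p\ge1$ and a number $r\ge p+1$ of matching points, and let $N+1\ge2r$. We write $\PP_m$ for the polynomials of degree at most $m$ and identify functions with their values at the integers. All one-sided infinite sums are taken in the sense of Abel. We set $\ip uv=\sum_{j\ge0}u_jv_j$, where vectors in $\R^{N+1}$ are padded with zeros, and denote the Euclidean norm by $\|\cdot\|$.

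For $u\in\R^{N+1}$ let $(Ju)_j=u_{N-j}$, and let $Pu\in\PP_p$ be the least squares fit to $u_0,\dots,u_{r-1}$. The polynomial continuation of $u$ is
\[
(Eu)_j=(Pu)(j)\quad(j<0),\qquad (Eu)_j=u_j\quad(0\le j\le N),\qquad (Eu)_j=(PJu)(N-j)\quad(j>N).
\]
We use the classical method in its windowed form \cite{AP,NA2,MA}. Choose a number $M$ of continuation points and $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$. Multiply the entries $-k$ and $N+k$ of $Eu$ by $\chi(k/M)$ for $k\ge1$, periodize with period $L=N+1+M$, and evaluate the derivative of the trigonometric interpolant at $0,\dots,N$. This defines the matrix $D_M$.

The limit $M\to\infty$ exists (see Lemma~\ref{lem:limit}) and is given by
\[
(Du)_j=(SEu)_j,\qquad (Sv)_j=\sum_{k\in\mathbb Z}\sigma_{j-k}v_k,\qquad \sigma_0=0,\quad \sigma_m=\frac{(-1)^m}{m}.
\]
The convolution $S$ has symbol $i\theta$ on $(-\pi,\pi)$. Its section $T$ on $0,\dots,N$ is therefore skew-symmetric with $\|T\|\le\pi$. The contribution of the continuation is explicit. Put
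\[
\hat\varphi(y)=\sum_{k\ge1}(-1)^ky^{k-1}\varphi(-k),\qquad \check\varphi(y)=\sum_{j\ge0}(-y)^j\varphi(j).
\]
For polynomials these are rational functions whose only pole is $y=-1$. Since $1/m=\int_0^1y^{m-1}dy$, we have for $j\ge0$
\begin{equation}\label{eq:c}
c(\varphi)_j:=\sum_{k\ge1}\sigma_{j+k}\varphi(-k)=(-1)^j\int_0^1y^j\hat\varphi(y)\,dy,\qquad
\ip{c(\varphi)}\psi=\int_0^1\hat\varphi\,\check\psi\,dy,
\end{equation}
and $Du=Tu+c(Pu)-Jc(PJu)$. Thus $D$ is a Toeplitz matrix plus a matrix of low rank, and it is no more expensive to apply than $D_M$.

We modify $D$ as follows. Let $\beta(z)=(1-e^z)^{-1}+z^{-1}$, and define the Euler--Maclaurin end correction on polynomials by $\EE(x^l)=\beta^{(l)}(0)$. Assume $r\ge2p+2$. As in least squares quadrature \cite{Huy}, let $\lambda$ be the sequence of smallest norm, supported in $0,\dots,r-1$, for which
\begin{equation}\label{eq:quad}
\EE_\lambda(q):=\EE(q)+\ip\lambda q=0\qquad\text{for all }q\in\PP_{2p+1}.
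\end{equation}
The weights are $w_j=1+\lambda_j+\lambda_{N-j}$, and $(u,v)_w=\sum_{j=0}^Nw_ju_jv_j$. With $\rho(\varphi)=c(\varphi)+\lambda\varphi'$, where the product is taken entrywise, we define $\wt D$ by
\begin{equation}\label{eq:Q}
\begin{aligned}
(\wt Du,v)_w&=\ip{Du}v+K(u,v)-K(Ju,Jv),\\
K(u,v)&=\ip{\lambda(Pu)'}v-\ip{\rho(Pv)}{Eu-Pu}.
\end{aligned}
\end{equation}
The second term of $K$ acts only on what is left of $u$ after its boundary polynomial has been subtracted. It sees only the first $r$ entries of $v$. Hence $\wt D$ and $D$ differ only in the first and last $r$ rows. Algorithm~\ref{alg} applies $\wt D$ in $\mathcal O(N\log N+pN)$ operations.

\begin{algorithm}[t]
\caption{\quad Modified Fourier continuation derivative $\wt Du$}\label{alg}
\begin{enumerate}
\item Expand $Pu$ and $PJu$ in a basis $q_0,\dots,q_p$ of $\PP_p$ that is orthonormal on $0,\dots,r-1$.
\item Compute $Tu$ by a zero padded FFT.
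\item Add $\rho(Pu)-J\rho(PJu)$, using the precomputed vectors $\rho(q_l)$.
\item For $j<r$ subtract $\sum_lq_l(j)\ip{\rho(q_l)}{Eu-Pu}$ from entry $j$, and add the same expression for $Ju$ to entry $N-j$. The infinite parts of the sums are precomputed from \eqref{eq:c}.
\item Divide entry $j$ by $w_j$.
\end{enumerate}
\end{algorithm}

Boundary values are taken from the polynomials: $\gamma_0u=(Pu)(0)$ and $\gamma_1u=(PJu)(0)$. To reach the full order we add a penalty in the spirit of \cite{Bur}. With the forward difference $\Delta$ let $F(u,v)=F_0(u,v)+F_0(Ju,Jv)$, where
\begin{equation}\label{eq:F}
F_0(u,v)=\sum_{k=0}^{N-p-1}\frac{\Delta^{p+1}u_k\,\Delta^{p+1}v_k}{(k+1)^2}+\ell(u)\ell(v),\qquad
\ell(u)=\sum_{k=0}^{N-p-1}\frac{(-1)^k}{k+1}\Delta^{p+1}u_k.
\end{equation}
The rank one term is there to control the slowly decaying part of the residual. The penalty costs $\mathcal O(pN)$ operations, and $F(v,v)\le C\|v\|^2$ with $C$ depending only on $p$.

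For \eqref{eq:pde} we use the tensor grid $x_j=hj$, $j\in\{0,\dots,N\}^n$, and the inner product $(u,v)_h=h^n\sum_jw_{j_1}\cdots w_{j_n}u_j\cdot v_j$. Let $(\cdot,\cdot)_\Gamma$ be its $(n-1)$-dimensional analogue on a face $\Gamma$. Let $D_i$ be $h^{-1}\wt D$ in direction $i$, and let $\gamma$ be $\gamma_0$ or $\gamma_1$ in the direction normal to $\Gamma$. The form $F_h$ is the sum of $F$ over all grid lines in all directions, each line carrying its weight in $(\cdot,\cdot)_\Gamma$. Put $A_\nu=\sum_i\nu_iA_i$ for the outer normal $\nu$, and choose $\kappa>0$ and $\alpha>0$ with $\alpha\ge\sup|A_\nu|$. The modified scheme requires, for all grid functions $v$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
&\Bigl(A_0\partial_tu_h+\frac12\sum_i\bigl(A_iD_iu_h+D_i(A_iu_h)\bigr)+Bu_h-f,\;v\Bigr)_h+\kappa F_h(u_h,v)\\
&\qquad+\sum_\Gamma\Bigl(\tfrac12A_\nu\gamma u_h-\tfrac12\gamma(A_\nu u_h)+(\alpha-A_\nu)(\Pi\gamma u_h-g),\;\gamma v\Bigr)_\Gamma=0.
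\end{aligned}
\end{equation}
Coefficients, data, and the initial value are evaluated at the grid points. The first two boundary terms account for the fact that $\gamma$ does not commute with multiplication (compare \cite{Ran}). The mass matrix is block diagonal, so the scheme is explicit, and its right-hand side costs $\mathcal O(N^n\log N)$ operations.

\begin{example}[Advection]
For $\partial_tu+\partial_xu=0$ with $u(t,0)=g(t)$ and $\alpha=1$ the scheme reads
\[
(h\,\partial_tu_h+\wt Du_h,v)_w+\kappa F(u_h,v)+2(\gamma_0u_h-g)\gamma_0v=0.
\]
\end{example}

\section{Stability and convergence analysis}\label{sec:analysis}

\subsection{The classical scheme}

Here we take $r=p+1$, so that $Pu$ interpolates, and consider the advection equation with the inflow value imposed by injection. We allow for a filter. Let $\omega\ge0$ be smooth, even, $2\pi$-periodic, and zero on a neighborhood of $[-\pi/3,\pi/3]$. Thus waves with six or more points per wavelength are left untouched, and $\omega=0$ is admitted. Let $D_M^\omega$ be defined like $D_M$, with the multiplier $i\theta+\omega(\theta)$ in place of $i\theta$. The scheme is
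\begin{equation}\label{eq:classical}
u_0=0,\qquad h\,\partial_tu_j=-(D_M^\omega u)_j,\quad j=1,\dots,N.
\end{equation}
Denote the Fourier coefficients of $\omega$ by $\omega_m$, and put $a_m=\sigma_m+\omega_m$. The kernel of the periodic multiplier is
\[
a^L_m=(-1)^m\sigma^L(m)+\sum_{l\in\mathbb Z}\omega_{m+lL},\qquad 0<m<L,
\]
with $\sigma^L(x)=\frac\pi L\csc\frac{\pi x}L$ for odd $L$ and $\sigma^L(x)=\frac\pi L\cot\frac{\pi x}L$ for even $L$.

\begin{lemma}\label{lem:limit}
For $q\in\PP_p$ the vector $\bigl(\sum_{k\ge1}a^L_{j+k}\chi(k/M)q(-k)\bigr)_{0\le j\le N}$ tends to $\bigl(\sum_{k\ge1}a_{j+k}q(-k)\bigr)_j$. The convergence holds entrywise as $M\to\infty$, and in $\ell^2$ as $N,M\to\infty$.
\end{lemma}

\begin{proof}
Put $\delta_j=\min(j+1,L-j)$ and $\psi(x)=\sigma^L(j+x)\chi(x/M)q(-x)$ for $x\ge1$. On the support of $\psi$ the distance from $j+x$ to $L\mathbb Z$ is at least a fixed multiple of $\max(\delta_j,x)$. Hence $|\psi^{(l)}(x)|\le C\delta_j^{-1}x^{p-l}$. Repeated summation by parts gives
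\[
\sum_{k\ge1}(-1)^k\psi(k)=\sum_{l=0}^{p+1}\bigl(-\tfrac12\bigr)^{l+1}\Delta^l\psi(1)+\bigl(-\tfrac12\bigr)^{p+2}\sum_{k\ge1}(-1)^k\Delta^{p+2}\psi(k),
\]
and the same identity holds for the Abel sum of the limit of $\psi$. Dominated convergence yields the entrywise limit and the bound $C/\delta_j$. The part involving $\omega$ has both properties because $\omega_m$ decays rapidly. Convergence in $\ell^2$ follows, since $\sum_{j\le N}(L-j)^{-2}\le1/M$.
\end{proof}

We now look for a growing mode on the half-line. As for difference schemes with extrapolation \cite{Gol}, we pass to differences of order $d=p+1$, which annihilate the continuation. Let $T_+=(a_{j-k})_{j,k\ge0}$. Its symmetric part is nonnegative, so for $\Re s>0$ the sequence $v=(s+T_+)^{-1}e_0$ exists and satisfies $\|v\|\le1/\Re s$. The functions
\[
V(z)=\sum_{j\ge0}v_jz^j,\qquad Y(y)=1+\sum_{k\ge1}(a*v)_{-k}\,y^k
\]
belong to the Hardy space $H^2$ and satisfy $(s+i\theta+\omega(\theta))V(e^{-i\theta})=Y(e^{i\theta})$. Define
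\begin{equation}\label{eq:G}
G(\xi)=\frac{V(1/(1-\xi))}{1-\xi}\quad(|1-\xi|>1),\qquad
G(\xi)=\frac{Y(1-\xi)}{(1-\xi)(s+\log(1-\xi))}\quad(|1-\xi|<1).
\end{equation}
The boundary values of these expressions agree at $\xi=1-e^{i\theta}$ on the arc around $\theta=0$ where $\omega$ vanishes. By Morera's theorem they continue each other across this arc. Since $|1-e^{i\theta}|=2|\sin(\theta/2)|$, there is an $R\in(1,2)$, independent of $s$, such that $G$ is meromorphic in a neighborhood of $\{|\xi|\le R\}\setminus[1,R]$. For $|\operatorname{Im}s|<\pi$ its only possible pole is $\xi_s=1-e^{-s}$.

In particular, $V$ is analytic at $z=1$. Let $q$ be the Taylor polynomial of degree $p$ of $z^dV(z)$ at $z=1$, and define $u\in\ell^2$ by
\[
\sum_{j\ge0}u_jz^j=\frac{z^dV(z)-q(z)}{(1-z)^d}.
\]
Then $\Delta^du_j=v_j$ for $j\ge0$, so $u\ne0$. Continue $u$ to the left by $Pu$ and call the result $Eu$. Then $\Delta^dEu$ is the extension of $v$ by zero. The sequence $(s+a*)Eu$ lies in $\ell^2$ on $j\ge0$, and its $d$th difference vanishes for $j\ge1$. A square summable polynomial is zero, whence
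\begin{equation}\label{eq:mode}
su_j+(a*Eu)_j=0,\qquad j\ge1.
\end{equation}
The substitution $z=1/(1-\xi)$ finally gives
\begin{equation}\label{eq:u0}
u_0=-q(0)=(-1)^d\operatorname*{Res}_{z=1}\frac{z^{d-1}V(z)}{(z-1)^d}=(-1)^dG_p(s),
\end{equation}
where $G_p(s)$ is the coefficient of $\xi^p$ in the Taylor series of $G$ at $0$. Every zero of $G_p$ therefore produces a growing mode. Note that $G$ itself does not depend on $p$.

\begin{theorem}[Instability of the classical scheme]\label{thm:unstable}
There is a $p_0$, depending on $\omega$, with the following property. For every $p\ge p_0$ there are $c_p>0$ and $N_0$ such that, for all $N,M\ge N_0$, system \eqref{eq:classical} has an eigenvalue with real part at least $c_p/h$.
\end{theorem}

\begin{proof}
We compute $G_p$ by singularity analysis \cite{FO}. Let $\Re s>0$, $|\operatorname{Im}s|<\pi$, and $|\xi_s|<R$. Deform Cauchy's integral to the circle $|\xi|=R$ and the two sides of $[1,R]$. A circle of radius $\delta$ around $\xi=1$ contributes $\mathcal O(1/|\log\delta|)$ and disappears in the limit. With $b(s)=Y(e^{-s})$ we obtain
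\[
G_p(s)=b(s)\,\xi_s^{-p-1}-\int_0^{R-1}\frac{Y(-x)(1+x)^{-p-1}}{x\bigl((s+\log x)^2+\pi^2\bigr)}\,dx+\mathcal O(R^{-p}).
\]
The remainder is locally uniform in $s$, because the $H^2$ bounds for $V$ and $Y$ control $G$ in $L^2$ near the circle and hence pointwise. Recall that $Y(0)=1$ and split the integral at $x=1/p$. The first part equals $1/\log p+\mathcal O(1/\log^2p)$, and the second is $\mathcal O(1/\log^2p)$. Thus
\begin{equation}\label{eq:asym}
G_p(s)=b(s)\,\xi_s^{-p-1}-\iota_p(s),\qquad \iota_p(s)\log p\to1\quad\text{locally uniformly},
\end{equation}
with $\iota_p$ analytic.

The function $b$ is analytic for $\Re s>0$ and tends to $1$ as $s\to+\infty$, so its zeros are isolated. Choose $\phi\in(0,\pi/3)$ such that $b$ does not vanish at $s_*=-\log(1-e^{i\phi})$. We have $\Re s_*>0$ because $|1-e^{i\phi}|<1$. Write $\xi_s=e^z$ with $z$ in a small disc around $i\phi$, and choose integers $k_p$ with $2\pi k_p/(p+1)\to\phi$. By \eqref{eq:asym}, $G_p$ vanishes if
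\[
z=\frac{2\pi ik_p+\log(b/\iota_p)}{p+1}.
\]
The right-hand side tends to $i\phi$ uniformly on the disc. By Rouch\'e's theorem there is a solution for all large $p$. Hence $G_p(s_p)=0$ for some $s_p$ with $\Re s_p>0$. By \eqref{eq:mode} and \eqref{eq:u0}, the half-line problem has an eigenvector in $\ell^2$ with eigenvalue $s_p$.

Now fix such a $p$. The restriction of $D^\omega_M$ to the indices $1,\dots,N$ is $T_{N,M}+Z_{N,M}$. Here $T_{N,M}$ is a section of the periodic multiplier, and only the first $p$ and the last $p+1$ columns of $Z_{N,M}$ are nonzero. The matrices $T_{N,M}$ are uniformly bounded and have nonnegative symmetric part. As $N,M\to\infty$, their columns converge in $\ell^2$, since $|a^L_m|\le C/\min(m,L-m)$. So they converge strongly to a copy of $T_+$, and after reflection to $T_+^{\mathsf T}$. Their resolvents converge strongly as well, locally uniformly in $\Re s>0$. By Lemma~\ref{lem:limit} and its reflected version, the columns of $Z_{N,M}$ converge in $\ell^2$ when each is indexed from its own end of the grid.

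The function $\det(I+(s+T_{N,M})^{-1}Z_{N,M})$ is a determinant of size $2p+1$. Its entries that couple the two ends tend to zero, because they are far out entries of sequences that converge in $\ell^2$. It therefore converges locally uniformly to the product of the determinants of the two half-line problems. Both factors tend to $1$ as $s\to+\infty$, and the first vanishes at $s_p$. Hurwitz's theorem gives zeros that converge to $s_p$. This proves the claim with $c_p=\frac12\Re s_p$.
\end{proof}

\subsection{Stability of the modified scheme}

We need to extend the formulas of section~\ref{sec:method} from polynomials to band-limited functions. Fix $0<\theta_0<\theta_1<\theta_2<\pi$; these numbers enter only the analysis. Let $\BB$ be the space of functions of polynomial growth whose Fourier transform is supported in $[-\theta_2,\theta_2]$. It contains the polynomials and is closed under multiplication by them. Fix an even $\zeta\in C_c^\infty(-\pi,\pi)$ that equals $1$ near $[-\theta_2,\theta_2]$. For a symbol $m\in C^\infty(-\pi,\pi)$ put
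\[
m[\varphi]=\int_\R k_m\varphi\,dx,\qquad\text{where}\quad\int_\R k_m(x)e^{i\theta x}dx=\zeta(\theta)m(\theta).
\]
The kernel $k_m$ is a Schwartz function, so Taylor's theorem gives
\begin{equation}\label{eq:rule}
|m[\varphi]|\le C\|\varphi^{(p+1)}\|_\infty\qquad\text{if $m[q]=0$ for all $q\in\PP_p$}.
\end{equation}
The constant is uniform on bounded sets of symbols. On $\BB$, point values of $\varphi$ and its derivatives are functionals of this form. So are $\hat\varphi(y)$ and $\check\varphi(y)$, with the symbols $-(e^{i\theta}+y)^{-1}$ and $(1+ye^{i\theta})^{-1}$. These are smooth in $(\theta,y)\in(-\pi,\pi)\times[0,1]$. Consequently \eqref{eq:c} holds on $\BB$, and $S\varphi=\varphi'$ there. We extend $\EE$, and with it $\EE_\lambda$, to continuous functions of polynomial growth by using the symbol $\beta(i\theta)$.

For $\varphi=e^{ax}$ and $\psi=e^{bx}$ with $a\in i(-\pi,\pi)$ and small $b$, substitute $y\mapsto1/y$ in the second of the two integrals \eqref{eq:c}. This yields
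\[
\ip{c(\varphi)}\psi+\ip{c(\psi)}\varphi=-\int_0^\infty\frac{dy}{(y+e^a)(1+ye^b)}=\frac{a+b}{1-e^{a+b}}=(a+b)\beta(a+b)-1.
\]
Differentiating with respect to $b$ at $0$, comparing symbols, and adding the terms with $\lambda$, we arrive at the Green formula
\begin{equation}\label{eq:green}
\ip{\rho(\varphi)}q+\ip{\rho(q)}\varphi=\EE_\lambda\bigl((\varphi q)'\bigr)-\varphi(0)q(0),\qquad\varphi\in\BB,\quad q\in\PP_p.
\end{equation}

\begin{theorem}[Summation by parts]\label{thm:sbp}
For every $p$ there are $r_0$ and $C$ such that the following holds for $r\ge r_0$ and $N+1\ge2r$. The weights satisfy $|w_j-1|\le C/r\le\frac12$, the matrix $\wt D$ differentiates $\PP_p$ exactly, and
\begin{equation}\label{eq:sbp}
(\wt Du,v)_w+(u,\wt Dv)_w=\gamma_1u\,\gamma_1v-\gamma_0u\,\gamma_0v.
\end{equation}
Moreover, $\|\wt D\|_w\le\pi+Cr^{-1/2}$ and $|\gamma_0u|+|\gamma_1u|\le Cr^{-1/2}\|u\|$.
\end{theorem}

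\begin{proof}
Rescale to $[0,1]$ and use that the Gram matrices of the monomials converge as $r\to\infty$. For $q\in\PP_{2p+1}$ this gives
\begin{equation}\label{eq:inverse}
\max_{[0,r]}|q^{(l)}|\le Cr^{-l-1/2}\Bigl(\sum_{j<r}q(j)^2\Bigr)^{1/2}.
\end{equation}
On its support, $\lambda$ is the element of $\PP_{2p+1}$ that represents $-\EE$. Hence $\|\lambda\|\le Cr^{-1/2}$ and $|\lambda_j|\le C/r$. The bound for $\gamma_0$ and $\gamma_1$ also follows from \eqref{eq:inverse}. If $u\in\PP_p$, then $Eu=Pu=u$ and $Du=u'$, and \eqref{eq:Q} reduces to $(\wt Du,v)_w=(u',v)_w$.

In general, $(\wt Du,v)_w=\ip{Tu}v+Q(u,v)-Q(Ju,Jv)$ with
\begin{align*}
Q(u,v)&=\ip{\rho(Pu)}v-\ip{\rho(Pv)}u+\ip{\rho(Pv)}{Pu}-X(v,u),\\
X(v,u)&=\sum_{j>N}c(Pv)_j(Eu)_j=(-1)^N\int_0^1y^{N+1}\,\widehat{Pv}\;\widehat{PJu}\,dy.
\end{align*}
The first two terms of $Q$ form a skew-symmetric expression. Since $X(Jv,Ju)=X(u,v)$, so do the two terms with $X$. By \eqref{eq:green} and \eqref{eq:quad},
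\[
\ip{\rho(Pv)}{Pu}+\ip{\rho(Pu)}{Pv}=-\gamma_0u\,\gamma_0v,
\]
which proves \eqref{eq:sbp}. Finally, \eqref{eq:inverse} shows that $|\widehat{Pu}|+|(Pu)\check{\ }|\le Cr^{-1/2}\|u\|$ on $[0,1]$. Therefore $|c(Pu)_j|\le Cr^{-1/2}\|u\|/(j+1)$. Together with the bound for $\lambda$ this gives $|Q(u,v)|\le Cr^{-1/2}\|u\|\|v\|$. The estimate for $\wt D$ now follows from $\|T\|\le\pi$.
\end{proof}

From now on $r\ge r_0$, and the data of \eqref{eq:pde} satisfy the following.

\begin{assumption}\label{ass}
The matrices $A_0,\dots,A_n$ and $B$ are independent of $t$ and bounded on $\R^n$ together with all their derivatives. The $A_i$ are symmetric, and $A_0$ is uniformly positive definite. At every point of every closed face, $A_\nu$ is nonnegative on the kernel of $\Pi$.
\end{assumption}

Put $Z=(\alpha-A_\nu)\Pi$ and $\Phi(\xi)=\xi\cdot(A_\nu+2Z)\xi$. With $a=(I-\Pi)\xi$ and $b=\Pi\xi$ we have
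\[
\Phi(\xi)=a\cdot A_\nu a-b\cdot A_\nu b+2\alpha|b|^2\ge a\cdot A_\nu a+\alpha|b|^2\ge0.
\]
The matrix $(I-\Pi)A_\nu(I-\Pi)$ is nonnegative, so $|(I-\Pi)A_\nu a|^2\le\alpha\,a\cdot A_\nu a$. Hence
\begin{equation}\label{eq:adjoint}
|(A_\nu+Z)^{\mathsf T}\xi|^2=|(I-\Pi)A_\nu\xi+\alpha\Pi\xi|^2\le C\,\Phi(\xi).
\end{equation}
A condition of this type is used in \cite{EG} for discontinuous Galerkin methods. We write $\Phi_h(v)=\sum_\Gamma(\Phi(\gamma v),1)_\Gamma$.

\begin{theorem}[Stability of the modified scheme]\label{thm:stable}
Under Assumption~\ref{ass}, every solution of \eqref{eq:scheme} with $g=0$ satisfies
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}(A_0u_h,u_h)_h+(Bu_h,u_h)_h+\kappa F_h(u_h,u_h)+\frac12\Phi_h(u_h)=(f,u_h)_h.
\end{equation}
If $A_0=I$ and $B$, $f$, $g$ vanish, the scheme has the form $\partial_tu_h=-L_hu_h$ with $(L_hv,v)_h\ge0$ and
\begin{equation}\label{eq:cfl}
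h\|L_h\|_h\le\pi\sum_i\sup|A_i|+C\bigl(r^{-1/2}+\kappa\bigr),
\end{equation}
where $C$ is independent of $h$, $r$, and $\kappa$.
\end{theorem}

\begin{proof}
Take $v=u_h$. By \eqref{eq:sbp}, the terms with $D_i$ add up to $\frac12\sum_\Gamma(\gamma(A_\nu u_h),\gamma u_h)_\Gamma$. This cancels the second boundary term in \eqref{eq:scheme}, and the remaining boundary terms are $\frac12\Phi_h(u_h)$. Estimate \eqref{eq:cfl} follows from Theorem~\ref{thm:sbp}, which gives $\|\gamma v\|_\Gamma^2\le C(rh)^{-1}\|v\|_h^2$, and from $F_h(v,v)\le Ch^{-1}\|v\|_h^2$.
\end{proof}

The first term on the right of \eqref{eq:cfl} is the corresponding bound for the periodic Fourier method. It does not depend on $p$, and the second term can be made as small as we wish. As in \cite{Tad}, this yields a fully discrete result. Suppose that the stability polynomial $R$ of a Runge--Kutta method satisfies $|R|\le1$ on $\{|z|\le\varrho,\ \Re z\le0\}$, and that $\Delta t\,\|L_h\|_h\le\varrho$. Then this half disc contains the numerical range of $-\Delta t\,L_h$. By \cite{CP}, the norm of a polynomial of a matrix is at most $1+\sqrt2$ times its maximum modulus on the numerical range. Thus $\|R(-\Delta t\,L_h)^k\|_h\le1+\sqrt2$ for all $k$.

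\subsection{Convergence of the modified scheme}

Inserting the grid values of the solution into the scheme leaves a residual that contains $p+1$ derivatives but only $p$ powers of $h$. To recover the missing power we compare with grid values whose boundary moments have been corrected. Define $\eta(\varphi)$, supported in $0,\dots,r-1$, by requiring that $w\eta(\varphi)$ agree there with an element of $\PP_p$ and that
\begin{equation}\label{eq:eta}
\ip{w\eta(\varphi)}q=-\EE_\lambda(\varphi q)\qquad\text{for all }q\in\PP_p.
\end{equation}
With $\varphi^J(x)=\varphi(N-x)$ we set
\[
I\varphi=\varphi+\eta(\varphi)+J\eta(\varphi^J)\in\R^{N+1}.
\]
By \eqref{eq:quad}, $\eta$ vanishes on $\PP_{p+1}$. From here on constants may depend on $p$, $r$, $\kappa$, the $\theta_i$, and the coefficients, but not on $N$. Let $|v|_*^2=F(v,v)+N^{-1}\|v\|^2$.

\begin{lemma}\label{lem:cons}
Let $\varphi=\varphi^\flat+\varphi^\sharp$ with $\varphi^\flat\in\BB$ and $\varphi^\sharp\in C^1(\R)$, and suppose that
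\[
\eps=\|\varphi^{\flat\,(p+1)}\|_\infty+N\bigl(\|\varphi^\sharp\|_\infty+\|\varphi^{\sharp\,\prime}\|_\infty\bigr)<\infty.
\]
Then $u=I\varphi$ satisfies $|\gamma_0u-\varphi(0)|+|\gamma_1u-\varphi(N)|\le C\eps$, $|F(u,v)|\le C\eps|v|_*$, and
\begin{equation}\label{eq:cons}
\bigl|(\wt Du-I\varphi',v)_w-(\gamma_1u-\varphi(N))\gamma_1v+(\gamma_0u-\varphi(0))\gamma_0v\bigr|\le C\eps|v|_*.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|I\varphi^\sharp\|+\|I\varphi^{\sharp\,\prime}\|\le C\eps N^{-1/2}$ and $\|v\|\le N^{1/2}|v|_*$, and all operators involved are bounded. This disposes of $\varphi^\sharp$, and we may assume that $\varphi\in\BB$.

Write $\eta=\eta(\varphi)$ and $\psi=Pu-\varphi=P(\varphi+\eta)-\varphi\in\BB$. By \eqref{eq:rule}, the entries of $\eta$ and $\eta(\varphi')$ and the values of $\psi$ and $\psi'$ at $0,\dots,r-1$ are $\mathcal O(\eps)$. So are $\hat\psi$ and $\check\psi$ in $C^1[0,1]$. With reflection, this proves the bound for the boundary values.

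Next, $|\Delta^{p+1}\varphi|\le\eps$, and $\Delta^{p+1}\varphi(k)=\phi(k)+\phi(k+1)$ with $\phi(k)=m[\varphi(k+\cdot)]$ for the symbol $m=(e^{i\theta}-1)^{p+1}/(1+e^{i\theta})$. Since $\phi=\mathcal O(\eps)$, the partial sums of $\sum_k(-1)^k\Delta^{p+1}\varphi(k)$ are $\mathcal O(\eps)$. Summation by parts gives $\ell(\varphi)=\mathcal O(\eps)$. Thus $F(u,u)\le C\eps^2$, which implies the bound for $F(u,v)$.

It remains to prove \eqref{eq:cons}. On $\mathbb Z$ we have $Eu=\varphi+a+b$, where $a=\psi\mathbf 1_{j<0}+\eta$ and $b$ is the reflection of the corresponding sequence for $\varphi^J$. Hence $Du=\varphi'+Sa+Sb$, and $Eu-Pu=\eta-\psi+b$ for $j\ge0$. Define a sequence $(\tau_j)_{j\ge0}$ by
\[
\ip\tau v=\ip{Sa+\lambda\psi'-w\eta(\varphi')}v+\ip{\rho(Pv)}{\psi-\eta}+\psi(0)(Pv)(0).
\]
By \eqref{eq:Q}, the expression inside the absolute value in \eqref{eq:cons} equals
\begin{equation}\label{eq:half}
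\ip\tau v-\ip{\rho(Pv)}b
\end{equation}
minus the same quantity for $\varphi^J$ and $Jv$. As $b$ is supported in $j>N-r$, the integral formula \eqref{eq:c} shows that the second term in \eqref{eq:half} is $\mathcal O(\eps N^{-1}\|v\|)$.

The sequence $\tau$ annihilates $\PP_p$. Indeed, $Sa=c(\psi)+S\eta$ for $j\ge0$, and $\ip{S\eta}q=-\ip\eta{q'-c(q)}$ for $q\in\PP_p$. Using \eqref{eq:green}, \eqref{eq:eta}, and \eqref{eq:quad} in turn, we find
\begin{align*}
\ip\tau q&=\ip{\rho(\psi)}q+\ip{\rho(q)}\psi+\psi(0)q(0)-\ip{w\eta}{q'}-\ip{w\eta(\varphi')}q\\
&=\EE_\lambda\bigl((\psi q)'\bigr)+\EE_\lambda\bigl((\varphi q)'\bigr)=\EE_\lambda\bigl((q\,Pu)'\bigr)=0.
\end{align*}
Moreover, $\tau_j=\mathcal O(\eps)$ for $j<r$, while for $j\ge r$
\begin{equation}\label{eq:tail}
\tau_j=(Sa)_j=(-1)^j\int_0^1y^{j-r}H(y)\,dy,\qquad H(y)=y^r\hat\psi(y)+\sum_{k<r}(-1)^k\eta_ky^{r-1-k},
\end{equation}
and $H=\mathcal O(\eps)$ in $C^1[0,1]$.

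Continue $v$ beyond $N$ by the polynomial that interpolates its last $p+1$ entries. By \eqref{eq:tail}, this changes $\ip\tau v$ by $\mathcal O(\eps N^{-1}\|v\|)$. The continued sequence has the form
\[
q+\sum_{k=0}^{N-p-1}(\Delta^{p+1}v_k)\,v^k,\qquad q\in\PP_p,\qquad\sum_jv^k_jx^j=\frac{x^{k+p+1}}{(1-x)^{p+1}}.
\]
The polynomial $q$ does not contribute. For $k<r$ we have $\ip\tau{v^k}=\mathcal O(\eps)$. For $k\ge r$, one integration by parts gives
\[
\ip\tau{v^k}=(-1)^{k+p+1}\int_0^1\frac{y^{k+p+1-r}H(y)}{(1+y)^{p+1}}\,dy=\frac{H(1)}{(-2)^{p+1}}\,\frac{(-1)^k}{k+1}+\mathcal O\Bigl(\frac\eps{(k+1)^2}\Bigr).
\]
The sum over $k$ is therefore bounded by $C\eps\bigl(|\ell(v)|+\sum_k(k+1)^{-2}|\Delta^{p+1}v_k|\bigr)\le C\eps F_0(v,v)^{1/2}$. This proves \eqref{eq:cons}.
\end{proof}

We turn to $n$ dimensions. Let $\|\cdot\|_{(l)}$ be the supremum norm over $\R^n$ of all space derivatives up to order $l$, and let $\II$ be the tensor product of $I$, scaled to the mesh width $h$. Then $(\II\varphi)_j=\int\varphi(x_j+hy)\,d\mu_j(y)$. The absolute moments of the measures $\mu_j$ are bounded uniformly in $j$ and $h$, and $\II$ reproduces polynomials of degree $p+1$. For a coefficient $A$ as in Assumption~\ref{ass} and $1\le l\le p+1$ it follows that
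\begin{equation}\label{eq:interp}
|\II\varphi-\varphi|\le Ch^l\|\varphi\|_{(l)},\qquad|\II(A\varphi)-A\,\II\varphi|\le Ch^{l+1}\|\varphi\|_{(l)}.
\end{equation}
For the second estimate, expand $\varphi$ and $A$ at $x_j$. The function $(A-A(x_j))\varphi$ differs from a polynomial of degree $l$ that vanishes at $x_j$ by at most $C|x-x_j|^{l+1}(1+|x-x_j|)^l\|\varphi\|_{(l)}$.

Multiplication by $A$ is also bounded for $|\cdot|_*$ on every grid line. To see this for $F_0$, subtract the value of $A$ at the left end. The remaining factor is $\mathcal O(j/N)$, so its product $\bar v$ with $v$ satisfies $|\Delta^{p+1}\bar v_k|\le C(k+1)N^{-1}\sum_{l\le p+1}|v_{k+l}|$. Hence $F_0(\bar v,\bar v)\le CN^{-1}\|v\|^2$. The right end is treated in the same way. With $\|v\|_*^2=\|v\|_h^2+F_h(v,v)$ we thus have
\begin{equation}\label{eq:mult}
\|Av\|_*\le C\|v\|_*,\qquad\|\gamma(Av)-A\gamma v\|_\Gamma\le Ch^{1/2}\|v\|_h,\qquad\|\gamma v\|_\Gamma\le Ch^{-1/2}\|v\|_h.
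\end{equation}

The part of a function that the grid does not resolve is measured by
\[
\delta_h(u)=\inf_{\tilde u}\bigl(h^{-1}\|u-\tilde u\|_{(0)}+\|u-\tilde u\|_{(1)}\bigr).
\]
The infimum is taken over all bounded $\tilde u$ whose Fourier transform is supported in $[-\theta_0/h,\theta_0/h]^n$. A smooth Fourier cutoff shows that $\delta_h(u)\le C_mh^{m-1}\|u\|_{(m)}$ for every $m\ge1$.

\begin{theorem}[Convergence of the modified scheme]\label{thm:conv}
Let Assumption~\ref{ass} hold, and fix $p\ge1$, $r\ge r_0$, $\kappa>0$, and $\theta_0\in(0,\pi)$. Let $u$ be smooth with bounded derivatives on $[0,t_*]\times\R^n$. Define $f$ on this set by the differential equation in \eqref{eq:pde}, and let $g=\Pi u$ on $\partial\Omega$. Then the solution of \eqref{eq:scheme} satisfies
\[
\max_{[0,t_*]}\|u_h-u\|_h\le C\epsilon,\qquad
\epsilon=\sup_{[0,t_*]}\Bigl(h^{p+1}\bigl(\|u\|_{(p+1)}+\|\partial_tu\|_{(p)}+\|f\|_{(p+1)}\bigr)+\delta_h(u)\Bigr),
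\]
where $C$ depends on $t_*$ but not on $h$ or $u$. In particular, the scheme converges with order $p+1$ for every solution of \eqref{eq:pde} that is smooth on $[0,t_*]\times\overline\Omega$.
\end{theorem}

\begin{proof}
Fix a direction $i$, and let $\varphi$ be $u$ or $A_iu$. Split $\varphi=\varphi^\flat+\varphi^\sharp$ by a smooth Fourier cutoff in $x_i$ that equals $1$ for frequencies up to $\theta_1/h$ and vanishes beyond $\theta_2/h$. Then
\begin{equation}\label{eq:sharp}
h^{p+1}\|\varphi^\flat\|_{(p+1)}+h^{-1}\|\varphi^\sharp\|_{(0)}+\|\varphi^\sharp\|_{(1)}\le C\epsilon.
\end{equation}
This is clear for $\varphi=u$. For $\varphi=A_iu$, choose $\tilde A$ with frequencies up to $(\theta_1-\theta_0)/h$ and $\|A_i-\tilde A\|_{(1)}\le Ch^{p+2}$, and use that $(\tilde A\tilde u)^\sharp=0$.

On a grid line in direction $i$, $\II\varphi$ is obtained by applying $I$ to an average of restrictions of $\varphi$ to parallel lines. By \eqref{eq:sharp}, Lemma~\ref{lem:cons} applies to this average with $\eps\le C\epsilon$. Its end values form the grid function $\varphi_\Gamma$ that results from applying $\II$ in the tangential directions only. Summing over the lines gives
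\begin{equation}\label{eq:multi}
(D_i\II\varphi-\II\partial_i\varphi,v)_h=\sum_\Gamma\nu_i(\gamma\II\varphi-\varphi_\Gamma,\gamma v)_\Gamma+\mathcal O(\epsilon\|v\|_*).
\end{equation}
For $U=\II u$ the lemma also gives $|\gamma U-u_\Gamma|\le C\epsilon$ and $|F_h(U,v)|\le C\epsilon\|v\|_*$.

We apply \eqref{eq:multi} twice. First take $\varphi=u$ with the test function $A_iv$ and use \eqref{eq:mult}. Then take $\varphi=A_iu$ with the test function $v$. In this case \eqref{eq:interp} shows that $\II(A_iu)-A_iU$ and $(A_iu)_\Gamma-A_iu_\Gamma$ are $\mathcal O(h\epsilon)$. Up to terms $\mathcal O(\epsilon\|v\|_*)$ we obtain
\begin{align*}
\sum_i(A_iD_iU-A_i\II\partial_iu,v)_h&=\sum_\Gamma\bigl(A_\nu(\gamma U-u_\Gamma),\gamma v\bigr)_\Gamma,\\
\sum_i\bigl(D_i(A_iU)-\II\partial_i(A_iu),v\bigr)_h&=\sum_\Gamma\bigl(\gamma(A_\nu U)-A_\nu u_\Gamma,\gamma v\bigr)_\Gamma.
\end{align*}
Next, \eqref{eq:interp} with $l=p$ allows us to move the coefficients under $\II$. The differential equation then gives
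\[
A_0\II\partial_tu+\frac12\sum_i\bigl(A_i\II\partial_iu+\II\partial_i(A_iu)\bigr)+B\,\II u-f=\II f-f+\mathcal O(\epsilon)=\mathcal O(\epsilon).
\]
Let $\mathcal R(v)$ be the left-hand side of \eqref{eq:scheme} with $U$ in place of $u_h$. When the last three formulas are inserted, the terms with $\gamma(A_\nu U)$ cancel, and
\[
\mathcal R(v)=\sum_\Gamma\bigl((A_\nu+Z)(\gamma U-u_\Gamma)+Z(u_\Gamma-u),\gamma v\bigr)_\Gamma+\mathcal O(\epsilon\|v\|_*).
\]
By \eqref{eq:adjoint}, the first boundary term is at most $C\epsilon\,\Phi_h(v)^{1/2}$. The function $u_\Gamma-u$ is $\mathcal O(\epsilon)$ and vanishes except within distance $rh$ of the edges of $\Gamma$. Its norm on $\Gamma$ is thus $\mathcal O(h^{1/2}\epsilon)$, and by \eqref{eq:mult} the second boundary term is at most $C\epsilon\|v\|_h$. Altogether,
\[
|\mathcal R(v)|\le C\epsilon\bigl(\|v\|_h^2+F_h(v,v)+\Phi_h(v)\bigr)^{1/2}.
\]

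The error $e=u_h-U$ satisfies \eqref{eq:energy} with right-hand side $-\mathcal R(e)$. Young's inequality yields $\frac d{dt}(A_0e,e)_h\le C(\|e\|_h^2+\epsilon^2)$. Since $U-u=\mathcal O(\epsilon)$ at all times by \eqref{eq:interp}, Gronwall's lemma gives the estimate.

For the last assertion, extend the solution smoothly to $\R^n$. This does not affect the scheme, which uses only values in $\overline\Omega$. Now use $\delta_h(u)\le Ch^{p+1}\|u\|_{(p+2)}$.
\end{proof}

\section{High frequency examples}\label{sec:examples}

A fixed finite difference stencil of order $p+1$ propagates a wave of wavenumber $k$ with an error of size $k(kh)^{p+1}$ over unit time \cite{KO}. The number of points per wavelength must therefore grow with $k$. The term of order $h^{p+1}$ in Theorem~\ref{thm:conv} contains only $p+1$ derivatives, which removes the extra factor $k$. In both examples $k\ge1$, and complex solutions are admitted by linearity.

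\begin{example}[Plane waves]
Let the coefficients be constant and $B=0$. Let $u$ be a finite sum of plane wave solutions of the homogeneous equation with wave vectors in $[-k,k]^n$ and amplitudes of total modulus at most one. Then $f=0$, and $\delta_h(u)=0$ whenever $kh\le\theta_0$. Theorem~\ref{thm:conv} gives
\[
\|u_h-u\|_h\le C(kh)^{p+1}
\]
with $C$ independent of $k$ and $h$. This covers, for instance, the standing acoustic waves in a box with rigid walls, where the boundary is characteristic for $n\ge2$ and conserves energy.
\end{example}

\begin{example}[Variable coefficients]
Let $u=a(t,x)e^{ik\phi(t,x)}$ with smooth $a$ and real $\phi$. Assume that $a$ has compact support in $x$, that $|\nabla\phi|\le1$ on this support, and that $(\partial_t\phi\,A_0+\sum_i\partial_i\phi\,A_i)a=0$. Then $\|u\|_{(p+1)}$, $\|\partial_tu\|_{(p)}$, and $\|f\|_{(p+1)}$ are $\mathcal O(k^{p+1})$. For $kh\le\theta_0/2$, repeated integration by parts in the Fourier integral of $u$ shows that $\delta_h(u)=\mathcal O(h^m)$ for every $m$. The error is again bounded by $C(kh)^{p+1}$, uniformly in $k$.
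\end{example}

\section{Conclusion \& Outlook}

The classical Fourier continuation scheme with injected inflow data is unstable at all sufficiently high orders, and filters acting on waves with fewer than six points per wavelength do not change this. Modifying a fixed number of rows produces a summation-by-parts operator of any prescribed order. The resulting explicit solver keeps the complexity of the periodic Fourier method and comes arbitrarily close to its step size bound. For linear symmetric hyperbolic systems it is energy stable, converges with order $p+1$, and is free of pollution.

Several questions remain. We have not determined $p_0$, so Theorem~\ref{thm:unstable} makes no statement about the low degrees used in practice. The constant in Theorem~\ref{thm:conv} depends on $r$ and $\kappa$, and good values of these parameters have to be found by numerical experiments, which we have not carried out. Quasilinear systems and overlapping grids are not covered by the present analysis.

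\end{document}
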